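\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The Number of Locally Primitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph is locally primitive if the stabiliser of each vertex acts primitively on its neighbours. We prove that there are $n^{\Theta(\log n)}$ connected locally primitive graphs with at most $n$ vertices, all valencies being counted together. The same holds for $2$-arc-transitive graphs and for locally quasiprimitive graphs. The main step is to show that the cycle space of such a graph is generated by $O(\log n)$ elements as a module for the automorphism group. For arc-transitive graphs with a semiprimitive local action the number rises to $n^{\Theta(\log^2 n)}$.
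\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The asymptotic enumeration of vertex-transitive graphs of a given valency was taken up by Poto\v{c}nik, Spiga and Verret \cite{PSV}. They proved that there are $n^{\Theta(\log n)}$ connected cubic vertex-transitive graphs with at most $n$ vertices, and that a lower bound of this form holds even for the $5$-arc-transitive ones. They raised the problem of extending the upper bound to higher valencies, and conjectured the bound $n^{O(d\log n)}$ for valency $d$. Their method needs a bound on the order of the automorphism group, and they point out that it depends on the valency not growing with $n$ \cite[Conjecture 1.3 and Section 3]{PSV}. When the valency is unrestricted there are exponentially many vertex-transitive graphs, and Su and Xia \cite{SX} have recently shown that almost all of them are Cayley graphs.

In this paper we solve the enumeration problem, with no restriction on the valency, for $2$-arc-transitive graphs and the larger families usually studied with them. Graphs are finite, simple and connected, with all valencies at least $2$, and logarithms are to base $2$. A transitive permutation group is \emph{quasiprimitive} if each nontrivial normal subgroup is transitive, and \emph{semiprimitive} if each normal subgroup is transitive or semiregular. For $G\leqslant\Aut\Gamma$, the graph $\Gamma$ is \emph{$G$-locally primitive} if, for every vertex $\alpha$, the stabiliser $G_\alpha$ induces a primitive group on the neighbours of $\alpha$. It is \emph{locally primitive} if this holds for some $G$. Locally quasiprimitive and locally semiprimitive graphs are defined in the same way. We do not assume vertex-transitivity.

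\begin{theorem}\label{main}
There are absolute constants $a,b>0$ such that, for all sufficiently large $n$, each of the following families contains at least $n^{a\log n}$ and at most $n^{b\log n}$ isomorphism classes of graphs with at most $n$ vertices:
\begin{enumerate}
\item the locally quasiprimitive graphs;
\item the locally primitive graphs; and
\item the $s$-arc-transitive graphs, for any $s$ with $2\leq s\leq 5$.
\end{enumerate}
\end{theorem}

The proof rests on the following result about the cycle space $H_1(\Gamma,\F_p)$.

\begin{theorem}\label{cycles}
There is an absolute constant $c$ such that, for every prime $p$ and every $G$-locally quasiprimitive graph $\Gamma$ with $n$ vertices, the $\F_pG$-module $H_1(\Gamma,\F_p)$ is generated by at most $c\log n$ elements.
\end{theorem}

Quasiprimitivity cannot be weakened to semiprimitivity in Theorem \ref{main}.

\begin{theorem}\label{semi}
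Up to isomorphism there are $n^{\Theta(\log^2 n)}$ graphs with at most $n$ vertices which are $G$-locally semiprimitive for some arc-transitive group $G$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The lower bound in Theorem \ref{main} is \cite[Theorem 1.4]{PSV}; our contribution is the upper bound. It gives the bound conjectured in \cite{PSV}, with the factor $d$ removed, for locally quasiprimitive graphs. We do not address that conjecture for other vertex-transitive graphs, and we do not determine the best values of $a$ and $b$.
\item Lubotzky \cite{Lub1} proved that there are at most $n^{O(t\log n)}$ groups of order at most $n$ with $t$ generators. This gives a bound $n^{b(d)\log n}$ for graphs of a \emph{fixed} valency $d$ whenever the vertex stabilisers have bounded order. They do for $2$-arc-transitive graphs, by work of Trofimov and Weiss. For arc-transitive groups with primitive, quasiprimitive or semiprimitive local action, boundedness was conjectured by Weiss, by Praeger, and by Poto\v{c}nik, Spiga and Verret respectively (see \cite{PSV2}). We use no such bound.
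\item Theorem \ref{cycles} is best possible apart from the value of $c$ (Example \ref{complete}).
\item The upper bounds depend on the finite simple group classification, through the results quoted in Section \ref{sec:groups}.
\end{enumerate}
\end{remark}

Section \ref{sec:background} sets up normal quotients, gives two examples, and collects the group theory we need. In Section \ref{sec:enumeration} we count the basic graphs and their covers, and deduce Theorem \ref{main}. One estimate used there is postponed to Section \ref{sec:cycles}, where we also prove Theorem \ref{cycles}. Theorem \ref{semi} is proved in Section \ref{sec:semi}.

\section{Background and Examples}\label{sec:background}

All implied constants are absolute. Modules are finite, and $d(G)$ denotes the least number of generators of a group $G$.

\subsection{Pairs and Normal Quotients}\label{sec:pairs}
We use the normal quotient method of Praeger \cite{Pr}, in the form with two vertex-orbits due to Giudici, Li and Praeger \cite{GLP}. It is convenient to keep multiple edges in quotients. For a vertex $\alpha$ of a multigraph, let $E(\alpha)$ be the set of edges at $\alpha$.

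\begin{definition}
A \emph{pair} $(\Gamma,G)$ consists of a finite connected bipartite multigraph $\Gamma$, with parts $\Delta_1,\Delta_2$ and all valencies at least $2$, and a group $G$ of automorphisms preserving each part, such that $G_\alpha$ induces a quasiprimitive group on $E(\alpha)$ for every vertex $\alpha$. The \emph{size} of the pair is the number of edges. Isomorphisms of pairs respect the numbering of the parts.
\end{definition}

Let $e$ be an edge with ends $\alpha\in\Delta_1$ and $\beta\in\Delta_2$. Suppose that $K\leqslant G$, and that $K_\alpha,K_\beta$ are transitive on $E(\alpha),E(\beta)$ respectively. Then the orbit $e^K$ contains every edge that meets one of its members, so $K$ is edge-transitive. In particular $G$ is edge-transitive and $G=\langle G_\alpha,G_\beta\rangle$. The vertices and edges may be identified with the cosets of $G_\alpha$, $G_\beta$ and $G_e$, so the group $G$ and these three subgroups determine the pair. Note that $G$ is faithful on edges.

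\begin{remark}\label{topairs}
Let $\Gamma$ be a $G$-locally quasiprimitive graph with at most $n$ vertices. As above, $G$ is edge-transitive. If $G$ is not vertex-transitive, then its two vertex-orbits form a bipartition and $(\Gamma,G)$ is a pair. Otherwise $G$ is arc-transitive, and we obtain a pair by subdividing every edge and taking the new vertices as $\Delta_2$. In both cases the pair has size at most $n^2$, and the $G$-module $H_1(\Gamma,\F_p)$ is unchanged. We can recover $\Gamma$ from the pair once we know which case occurred.
\end{remark}

Call a subgroup $N$ of $G$ \emph{semiregular} if $N_\gamma=1$ for every vertex $\gamma$. For $N\trianglelefteq G$, let $\Gamma_N$ be the multigraph whose vertices and edges are the $N$-orbits on the vertices and edges of $\Gamma$.

\begin{lemma}\label{quotient}
Let $(\Gamma,G)$ be a pair of size at most $m$, and let $N\trianglelefteq G$.
\begin{enumerate}
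\item Either $N$ is semiregular, or $N$ is transitive on $\Delta_1$ or on $\Delta_2$.
\item If $N$ is semiregular, then $|N|\leq m$ and $(\Gamma_N,G/N)$ is a pair. The stabiliser in $G$ of a vertex or edge maps isomorphically onto the stabiliser in $G/N$ of its image.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $N_\gamma$ acts nontrivially on $E(\gamma)$ for some vertex $\gamma$, say in $\Delta_1$. Then $N_\gamma$ is transitive on $E(\gamma)$, and by normality this holds at every vertex of $\Delta_1$. So two vertices of $\Delta_2$ with a common neighbour lie in the same $N$-orbit, and $N$ is transitive on $\Delta_2$. If there is no such $\gamma$, then an element of $N$ fixing a vertex fixes its edges and its neighbours, and is trivial by connectivity.

(ii) The group $N$ acts freely on edges, so $|N|\leq m$. The stabiliser in $G$ of the orbit $\gamma^N$ is $NG_\gamma$, and $N\cap G_\gamma=1$; similarly for edges. The natural map $E(\gamma)\to E(\gamma^N)$ is a $G_\gamma$-equivariant bijection, so the local actions are unchanged. Finally, suppose that $g\in G$ acts trivially on $\Gamma_N$. Multiplying by an element of $N$, we may assume that $g$ fixes a vertex. Then it fixes the edges at that vertex, and $g=1$ by connectivity. Thus $G/N$ acts faithfully.
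\end{proof}

A pair is \emph{basic} if its group has no nontrivial semiregular normal subgroup. If $N$ is maximal among the semiregular normal subgroups of $G$, then $(\Gamma_N,G/N)$ is basic.

\begin{lemma}\label{subdirect}
If $(\Gamma,G)$ is a basic pair of size at most $m$, then $G$ is isomorphic to a subdirect product of two primitive groups of degree at most $m$.
\end{lemma}
\begin{proof}
Suppose that both parts have at least two vertices. For $i=1,2$, choose a system of at least two blocks in $\Delta_i$ on which $G$ acts primitively, with kernel $N_i$. Then $N_1\cap N_2$ is intransitive on both parts, so it is trivial by Lemma \ref{quotient}(i). If one part is a single vertex, then $G$ is quasiprimitive on edges. It then acts faithfully and primitively on some system of blocks of edges, and we take the diagonal subgroup of the square of this primitive group.
\end{proof}

\subsection{Examples and Constructions}

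\begin{example}\label{complete}
Let $q=2^f\geq4$, and let $\Gamma=K_{q,q}$, with edges $(x,y)\in\F_q\times\F_q$. The maps $(x,y)\mapsto(\lambda x+u,\lambda^{-1}y+v)$, with $\lambda\neq0$, form a group $G$ whose local actions are $2$-transitive. Send each element of $H_1(\Gamma,\F_2)$ to the sum of $xy$ over its edges. This map to $\F_q$ is $G$-invariant, because each vertex lies on an even number of these edges. It is onto, as the $4$-cycles show. So $H_1(\Gamma,\F_2)$ has a quotient of dimension $f$ with trivial action, and needs at least $f=\log n-1$ generators, where $n=2q$.
\end{example}

\begin{construction}\label{bilinear}
Let $A$ and $Z$ be nonzero finite vector spaces over $\F_2$, and let $\varphi:A\times A\to Z$ be a symmetric bilinear map whose values span $Z$. The graph $\Gamma(\varphi)$ has vertex set $A\times Z\times\{0,1\}$, and its edges join $(a,s,0)$ to $(b,t,1)$ whenever $s+t=\varphi(a,b)$.
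\end{construction}

\begin{lemma}\label{arcregular}
The graph $\Gamma(\varphi)$ is connected and admits a group which is regular on arcs. In particular it is locally semiprimitive for this group.
\end{lemma}
\begin{proof}
For $u,v\in A$ and $z\in Z$, the map
\begin{align*}
(a,s,0)&\mapsto(a+u,\ s+\varphi(a,v)+z,\ 0),\\
(b,t,1)&\mapsto(b+v,\ t+\varphi(u,b)+\varphi(u,v)+z,\ 1)
\end{align*}
is an automorphism. These maps form a group which is regular on edges. It is normalised by the automorphism $(a,s,i)\mapsto(a,s,1-i)$, and together they generate a group regular on arcs. Its local action is regular, and hence semiprimitive.

The component of $(0,0,0)$ meets every set $\{a\}\times Z\times\{i\}$. With $z=\varphi(a,b)$, it contains the walk $(0,0,0)$, $(b,0,1)$, $(a,z,0)$, $(0,z,1)$, $(0,z,0)$. So it is invariant under translation by each value of $\varphi$, hence by all of $Z$, and it is the whole graph.
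\end{proof}

\subsection{Finite Groups and Their Subgroups}\label{sec:groups}
We use freely that a nonabelian finite simple group $S$ is $2$-generated, that $|\Out S|=O(\log|S|)$, and that there are at most two simple groups of each order. We also need the following results.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item A primitive group of degree $m$ has composition length at most $3\log m$, and the product of the orders of its abelian composition factors is at most $m^4$ \textup{(\cite{GPRV} for the first bound, and \cite[Theorem 2.10]{Py}, \cite{GMP} for the second)}.
\item The group $\Sym(m)$ has at most $m^{O(\log m)}$ conjugacy classes of primitive subgroups \textup{\cite[Theorem I]{PS}}.
\item Let $M$ be a maximal subgroup of index $k$ in a nonabelian finite simple group $S$. Then $|S|\leq k^{O(1)}$, or $S$ is alternating and $M$ is the stabiliser of a subset or of a partition into equal parts, or $S$ is classical and $M$ is the stabiliser of a subspace. In the last case we include the orthogonal subgroups of symplectic groups in characteristic $2$ \textup{\cite{Lie,LS}}.
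\item The expected number of uniformly random elements needed to generate a finite group $H$ is $O(d(H)+\log\log(|H|+2))$ \textup{\cite{Lub2}}.
\item If $U$ is a faithful irreducible $\F_pH$-module for a finite group $H$, then $\dim H^1(H,U)\leq\dim U$ \textup{\cite{AG}}.
\item If $S$ is a finite simple group and $U$ is a finite-dimensional $S$-module over any field, then $\dim H^2(S,U)\leq18\dim U$ \textup{\cite{GKKL}}.
\end{enumerate}
\end{theorem}

The order of the group of a pair need not be polynomial in the size, as complete bipartite graphs show. We therefore measure groups in another way.

\begin{definition}
The \emph{weight} $w(G)$ of a finite group $G$ is the sum, over the factors of a composition series, of $\log p$ for each factor of prime order $p$ and $1$ for each nonabelian factor. For $m\geq2$, we call $G$ \emph{$m$-bounded} if $w(G)\leq15\log m$ and $|G|\leq(m!)^2$.
\end{definition}

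Clearly $w(G)=w(N)+w(G/N)$ for $N\trianglelefteq G$, and
\begin{equation}\label{gens}
w(G)\leq\log|G|,\qquad d(G)\leq2w(G).
\end{equation}
By Theorem \ref{quoted}(i), a primitive group of degree at most $m$ has weight at most $7\log m$. A subdirect product of two such groups is an extension of a normal subgroup of one by the other, so it has weight at most $14\log m$. Lemmas \ref{quotient}(ii) and \ref{subdirect} now give the following.

\begin{lemma}\label{bounded}
The group of a pair of size at most $m$ is $m$-bounded, and so is every subdirect product of two primitive groups of degree at most $m$.
\end{lemma}

\begin{lemma}\label{weight}
There is an absolute constant $c$ such that $w(H)\leq w(G)+c\log|G:H|$ for every finite group $G$ and every $H\leqslant G$.
\end{lemma}
\begin{proof}
We first show that $w(M)=O(\log k)$ for $S$, $M$ and $k$ as in Theorem \ref{quoted}(iii). This follows from \eqref{gens} if $|S|\leq k^{O(1)}$.

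Suppose that $S$ is alternating. Every symmetric group has weight less than $5$. So $w(M)\leq10$ if $M$ is the stabiliser of a subset. If $M$ is the stabiliser of a partition into $b\geq2$ equal parts, then $w(M)\leq5(b+1)$ and $k\geq2^{b-1}$.

Suppose that $S$ is classical over $\F_q$ and $M$ is a subspace stabiliser; the structure of $M$ is given in \cite[Chapter 4]{KL}. Let $Q$ be the unipotent radical if $M$ is parabolic, and let $Q=1$ otherwise. Then $|Q|\leq k$, since the opposite unipotent radical meets $M$ trivially. The group $M/Q$ is a quotient of a normal subgroup of a product of at most two general linear, unitary, symplectic or orthogonal groups over $\F_q$ or $\F_{q^2}$. Each of these has weight $O(\log q)$, and $\log q=O(\log k)$. So again $w(M)=O(\log k)$.

Choose $c$ so that $w(M)\leq c\log k$ in all cases, and use induction on $|G|$. If $G$ has a proper nontrivial normal subgroup $N$, add the inequalities for $H\cap N\leqslant N$ and $HN/N\leqslant G/N$. The result is clear if $H=G$ or $|G|$ is prime. Otherwise $G$ is nonabelian simple and $H$ lies in a maximal subgroup $M$, whence
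\[
w(H)\leq w(M)+c\log|M:H|\leq c\log|G:H|.\qedhere
\]
\end{proof}

The next proof counts subgroups by their generating tuples, an idea which goes back to Mann \cite{Mann}.

\begin{lemma}\label{subgroups}
Let $G$ be $m$-bounded and let $2\leq x\leq m^{15}$. Then $G$ has at most $x^{O(\log m)}$ subgroups of index at most $x$, and at most $x^{O(\log m)}$ isomorphism classes of irreducible modules of order $x$ over prime fields.
\end{lemma}
\begin{proof}
If $|G:H|\leq x$, then $d(H)=O(\log m)$ by Lemma \ref{weight} and \eqref{gens}. Also $\log\log(|H|+2)=O(\log m)$. By Theorem \ref{quoted}(iv) and Markov's inequality there is an integer $t=O(\log m)$ such that, for every such $H$, at least half of the $t$-tuples in $H$ generate $H$. Each $H$ thus accounts for at least $\frac12(|G|/x)^t$ of the $t$-tuples in $G$, so there are at most $2x^t$ such subgroups.

An irreducible module of order $x$ is a quotient of the permutation module on the orbit of a nonzero vector. There are at most $2x^t$ possibilities for this permutation module, and each has dimension less than $x$, and so fewer than $x$ composition factors.
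\end{proof}

Several of our counts proceed along a chief series, and we combine the steps as follows. Since $\sum_{r\geq0}\bigl(\sum_{x\geq2}x^{-2}\bigr)^r<3$, there are at most $3y^2$ finite sequences of integers $x_i\geq2$ with product at most $y$. Hence, for $t\geq0$,
\begin{equation}\label{chains}
\sum_{x_1\cdots x_r\leq y}\ \prod_{i=1}^r x_i^{\,t}\ \leq\ 3y^{t+2},
\end{equation}
where the sum is over all these sequences.

\section{The Enumeration}\label{sec:enumeration}

A pair $(\Gamma',G')$ is a \emph{minimal cover of degree $x$} of $(\Gamma,G)$ if $G'$ has a semiregular minimal normal subgroup $Y$ of order $x$ with $(\Gamma'_Y,G'/Y)\cong(\Gamma,G)$. We prove two counting results.

\begin{proposition}\label{basiccount}
Up to isomorphism there are at most $m^{O(\log m)}$ basic pairs of size at most $m$.
\end{proposition}

\begin{proposition}\label{covercount}
Let $2\leq x\leq m$. Up to isomorphism, a pair of size at most $m$ has at most $x^{O(\log m)}$ minimal covers of degree $x$.
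\end{proposition}

First we show how they yield the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Gamma,G)$ be a pair of size at most $m$, and let $N$ be maximal among the semiregular normal subgroups of $G$. A chief series of $G$ through $N$ leads from the basic pair $(\Gamma_N,G/N)$ to $(\Gamma,G)$ by a sequence of minimal covers. All the pairs involved have size at most $m$, and the degrees have product $|N|\leq m$. By the two propositions and \eqref{chains}, there are at most $m^{O(\log m)}$ pairs of size at most $m$. Taking $m=n^2$ and using Remark \ref{topairs}, we obtain the upper bound for family (i).

The local action of a $2$-arc-transitive group is $2$-transitive, so each family in (iii) lies in (ii), which lies in (i). All of them contain the cubic $5$-arc-transitive graphs. By \cite[Theorem 1.4]{PSV} there is a constant $a>0$ such that, for large $n$, at least $n^{a\log n}$ of these have at most $n$ vertices.
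\end{proof}

\subsection{The Basic Pairs}

\begin{proof}[Proof of Proposition \ref{basiccount}]
A pair is determined by its group and three subgroups of index at most $m$. So by Lemmas \ref{bounded} and \ref{subgroups} it suffices to count the groups up to isomorphism. By Lemma \ref{subdirect} and Theorem \ref{quoted}(ii), we may fix primitive groups $P_1,P_2$ of degree at most $m$ and count the conjugacy classes of subdirect subgroups $D$ of $P_1\times P_2$.

For such a subgroup there are epimorphisms $\pi_k:P_k\to Q$ onto a common quotient, for $k=1,2$, with $D=\{(g_1,g_2)\mid \pi_1(g_1)=\pi_2(g_2)\}$. Take a chief series $Q=Q_0>\dots>Q_r=1$, and put
\[
D_i=\{(g_1,g_2)\mid \pi_1(g_1)Q_i=\pi_2(g_2)Q_i\}.
\]
Then $D_0=P_1\times P_2$ and $D_r=D$. Each $D_i$ is subdirect, and so $m$-bounded. Let $Y=Q_i/Q_{i+1}$ and $x_i=2^{w(Y)}$. The $x_i$ are integers, each at least $2$, with product $2^{w(Q)}\leq m^7$. By \eqref{chains} it is enough to show that, given $D_i$ and $x_i$, there are at most $x_i^{O(\log m)}$ possibilities for $D_{i+1}$ up to conjugacy in $D_i$.

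If $Y$ is abelian, then $|D_i:D_{i+1}|=|Y|=x_i$, and Lemma \ref{subgroups} applies.

Suppose that $Y\cong S^j$ with $S$ nonabelian simple, so that $x_i=2^j$. The groups $R_k=\pi_k^{-1}(Q_i)=D_i\cap P_k$ are determined by $D_i$. Put $T_k=\pi_k^{-1}(Q_{i+1})$, so that $R_k/T_k$ is a nonabelian chief factor of $P_k$. The quotient of $R_k$ by the intersection of all subgroups with this property is the direct product of the corresponding chief factors. Hence there are at most $w(P_k)\leq7\log m$ choices for $T_k$.

Now work modulo $T_1\times T_2$. The group $D_{i+1}$ meets $R_1/T_1\times R_2/T_2\cong Y\times Y$ in a full diagonal subgroup. Since $Y$ has trivial centre, $D_{i+1}$ is the normaliser in $D_i$ of this diagonal subgroup. The full diagonal subgroups form $|\Out Y|\leq(j\,|\Out S|)^j$ classes under $Y\times Y$. As $j\leq7\log m$ and $|S|\leq m!$, the total number of choices is at most $m^{O(j)}=x_i^{O(\log m)}$.
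\end{proof}

\subsection{The Minimal Covers}

\begin{proof}[Proof of Proposition \ref{covercount}]
Let $(\Gamma,G)$ be the given pair, and let $e$ be an edge with ends $\alpha,\beta$. Form the amalgamated free product $\widetilde G=G_\alpha*_{G_e}G_\beta$, and let $F$ be the kernel of the natural epimorphism $\widetilde G\to G$. By Lemmas \ref{bounded} and \ref{weight} and \eqref{gens}, we have $d(\widetilde G)=O(\log m)$. The group $F$ acts freely on the tree of the amalgam, with quotient $\Gamma$ (see \cite{Serre}). So $F$ is the fundamental group of $\Gamma$, and $F/[F,F]F^p\cong H_1(\Gamma,\F_p)$ as $G$-modules for each prime $p$.

Let $(\Gamma',G')$ be a minimal cover of degree $x$, with $G'/Y=G$, and choose an edge above $e$. By Lemma \ref{quotient}(ii), the stabilisers of this edge and of its ends map isomorphically onto $G_e$, $G_\alpha$ and $G_\beta$. The inverse maps induce an epimorphism $\widetilde G\to G'$, whose kernel $F_0$ satisfies $F_0\leqslant F$ and $F/F_0\cong Y$. Since $F_0$ determines $G'$ together with the three stabilisers, it determines the cover. We count the possibilities for $F_0$.

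\smallskip\noindent
\emph{Case 1: $Y$ is an elementary abelian $p$-group.}
Then $Y$ is an irreducible $\F_pG$-module of order $x$, and by Lemma \ref{subgroups} there are at most $x^{O(\log m)}$ choices for this module. The subgroup $F_0$ is determined by an element of $\Hom_G(H_1(\Gamma,\F_p),Y)$. By Proposition \ref{hom} below, this group has order at most $x^{O(\log m)}$.

\smallskip\noindent
\emph{Case 2: $Y\cong S^j$ with $S$ nonabelian simple.}
There are at most $2\log x$ choices for $S$ and $j$. Conjugation gives a homomorphism $\psi:\widetilde G\to\Aut Y=\Aut S\wr\Sym(j)$, and $F_0=F\cap\ker\psi$ because $Y$ has trivial centre. As $F$ induces inner automorphisms, the action on the $j$ simple factors is a transitive action of $G$. By Lemma \ref{subgroups}, after renumbering the factors it is one of at most $x^{O(\log m)}$ actions. Once this action is fixed, each generator of $\widetilde G$ has at most $|\Aut S|^j\leq x^2$ possible images under $\psi$. So again there are at most $x^{O(\log m)}$ possibilities for $F_0$.
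\end{proof}

\section{Cycles and Cohomology}\label{sec:cycles}

In this section we prove the remaining estimate. Nothing from Section \ref{sec:enumeration} is used.

\begin{proposition}\label{hom}
Let $(\Gamma,G)$ be a pair of size at most $m$, let $p$ be a prime, and let $U$ be an $\F_pG$-module. Then
\[
\dim\Hom_G(H_1(\Gamma,\F_p),U)\leq O(\log m)\dim U.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{cycles}]
An $\F_pG$-module $W$ is generated by $t$ elements if and only if its largest semisimple quotient is a quotient of $(\F_pG)^t$. This holds if and only if $\dim\Hom_G(W,U)\leq t\dim U$ for every irreducible $U$. Now apply Remark \ref{topairs} and Proposition \ref{hom}.
\end{proof}

A direct estimate for the second cohomology of $G$ would lose a factor $d(G)$ in Proposition \ref{hom}, and primitive local actions can need arbitrarily many generators. We avoid the loss by passing to an edge-transitive subgroup, depending on $p$, which has few $1$-cocycles in characteristic $p$.

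\subsection{An Edge-transitive Subgroup with Few Cocycles}
Write $Z^1(R,U)$ for the space of $1$-cocycles of a group $R$ with values in $U$. A \emph{complement} to a chief factor $R_1/R_2$ of $R$ is a subgroup $D$ with $DR_1=R$ and $D\cap R_1=R_2$. Call a finite group \emph{$p$-reduced} if none of its chief factors of $p$-power order has a complement. Part (ii) of the next lemma is a standard consequence of \cite{AG}.

\begin{lemma}\label{reduced}
\begin{enumerate}
\item Every finite group $C$ has a $p$-reduced subgroup whose index is a power of $p$ and is at most $2^{w(C)}$.
\item If $R$ is $p$-reduced, then $\dim Z^1(R,U)\leq2\dim U$ for every $\F_pR$-module $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A complement to a chief factor of $C$ of order $p^f$ has index $p^f$ and weight $w(C)-f\log p$. Pass to such complements for as long as possible.

(ii) The functor $Z^1(R,-)$ is left exact, so we may assume that $U$ is irreducible. Let $R_1$ be the kernel of $R$ on $U$, and let $\delta\in Z^1(R,U)$. The restriction of $\delta$ to $R_1$ is an $R$-equivariant homomorphism, with kernel $R_2$ say. If it is nonzero then it is onto, and $R_1/R_2\cong U$ is a chief factor. The subgroup $\{r\in R\mid\delta(r)=0\}$ then meets every coset of $R_1$, and is a complement to $R_1/R_2$. This is impossible, so $Z^1(R,U)=Z^1(R/R_1,U)$. The coboundaries have dimension at most $\dim U$, and Theorem \ref{quoted}(v) completes the proof.
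\end{proof}

\begin{lemma}\label{key}
Let $(\Gamma,G)$ be a pair, let $e$ be an edge, and let $p$ be a prime. Then $G$ has an edge-transitive subgroup $K$ of index at most $2^{w(G_e)}$ such that $\dim Z^1(K,U)\leq6\dim U$ for every $\F_pK$-module $U$.
\end{lemma}
\begin{proof}
Let $C_0$ be a subgroup of $G_e$ as in Lemma \ref{reduced}(i). For each end $\gamma$ of $e$ we find a subgroup $R_\gamma\leqslant G_\gamma$, either $p$-reduced or cyclic, such that $\langle C_0,R_\gamma\rangle$ is transitive on $E(\gamma)$. Let $L$ be the group induced by $G_\gamma$ on $E(\gamma)$, and let $V$ be a minimal normal subgroup of $L$. Since $L$ is quasiprimitive, $V$ is transitive.

\smallskip\noindent
\emph{Case 1: $V$ is not a $p$-group.}
Let $R_\gamma$ be minimal among the subgroups of $G_\gamma$ with image $V$ in $L$. By minimality, the kernel of $R_\gamma\to V$ lies in every maximal subgroup of $R_\gamma$. Suppose that a chief factor of $R_\gamma$ of $p$-power order has a complement $D$. Then $D$ is maximal, so the quotient of $R_\gamma$ by the core of $D$ is a quotient of $V$. It also has a nontrivial normal $p$-subgroup, namely the image of the chief factor. This is impossible, as $V$ is a direct power of a simple group not of order $p$. Hence $R_\gamma$ is $p$-reduced.

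\smallskip\noindent
\emph{Case 2: $V$ is a $p$-group.}
Then $V$ is elementary abelian and regular, and $L=V\rtimes H$, where $H$ is the image of $G_e$ and acts irreducibly on $V$. The image $H_0$ of $C_0$ has $p$-power index in $H$, so $H=PH_0$ for a Sylow $p$-subgroup $P$ of $H$. Choose a nonidentity element $v\in V$ centralised by $P$. Then
\[
v^{H_0}=v^{PH_0}=v^H,
\]
and this set generates $V$. Thus $V\leqslant\langle H_0,v\rangle$, and we let $R_\gamma$ be the cyclic group generated by a preimage of $v$.

\smallskip
Let $\alpha,\beta$ be the ends of $e$, and put $K=\langle C_0,R_\alpha,R_\beta\rangle$. As noted in Section \ref{sec:pairs}, $K$ is edge-transitive. Hence $|G:K|=|G_e:K_e|\leq|G_e:C_0|\leq2^{w(G_e)}$. A cocycle of $K$ is determined by its restrictions to $C_0$, $R_\alpha$ and $R_\beta$. Each restriction lies in a space of dimension at most $2\dim U$, by Lemma \ref{reduced}(ii) or because the group is cyclic.
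\end{proof}

\subsection{Second Cohomology}
The next lemma follows the inductive approach of Holt \cite{Holt}, on which Lubotzky's enumeration \cite{Lub1} is based. Here a bound on cocycles takes the place of the number of generators, and Theorem \ref{quoted}(vi) allows the weight to take the place of the logarithm of the order.

\begin{lemma}\label{second}
Let $K$ be a finite group such that $\dim Z^1(K,U)\leq h\dim U$ for every $\F_pK$-module $U$. Then, for every such module,
\[
\dim H^2(K,U)\leq(2h+22)\,w(K)\dim U.
\]
\end{lemma}
\begin{proof}
The hypothesis passes to quotients of $K$, and we use induction on $|K|$. We may assume that $K\neq1$ and, by the long exact sequence, that $U$ is irreducible. Let $Y$ be a minimal normal subgroup of $K$. The Lyndon--Hochschild--Serre spectral sequence and the hypothesis give
\[
\dim H^2(K,U)\leq\dim H^2(K/Y,U^Y)+h\dim H^1(Y,U)+\dim H^2(Y,U)^K.
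\]
It suffices to show that the last two terms have sum at most $(2h+22)w(Y)\dim U$. Both vanish if $p$ does not divide $|Y|$.

Suppose that $|Y|=p^f$, so that $f\leq w(Y)$. Then $Y$ acts trivially on $U$, and $H^1(Y,U)=\Hom(Y,U)$ has dimension $f\dim U$. There is an exact sequence of $K$-modules
\[
0\to\Ext^1_{\mathbb Z}(Y,U)\to H^2(Y,U)\to\Hom(\Lambda^2Y,U)\to0,
\]
whose first term has dimension $f\dim U$. Fix a nonidentity element $y\in Y$. Its conjugates generate $Y$, so a $K$-invariant element of $\Hom(\Lambda^2Y,U)$ is determined by its restriction to $y\wedge Y$. Hence $\dim H^2(Y,U)^K\leq2f\dim U$, as required.

Finally suppose that $Y\cong S^j$ with $S$ nonabelian simple, so that $w(Y)=j$. As $d(Y)\leq2j$, we have $\dim H^1(Y,U)\leq2j\dim U$. We claim that $\dim H^2(Y,W)\leq22j\dim W$ for every $\F_pY$-module $W$. Extending scalars to a splitting field and taking composition factors, we may assume that $W=W_1\otimes\dots\otimes W_j$, with each $W_i$ an irreducible $S$-module. By the K\"unneth formula,
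\[
H^2(Y,W)=\bigoplus_{a_1+\dots+a_j=2}\ \bigotimes_{i=1}^jH^{a_i}(S,W_i).
\]
There are $j$ summands with some $a_i=2$, and each has dimension at most $18\dim W$ by Theorem \ref{quoted}(vi). Since $S$ is perfect, a summand with $a_i=a_k=1$ and $i\neq k$ vanishes unless $W_i$ and $W_k$ are precisely the nontrivial tensor factors. So at most one such summand is nonzero, and it has dimension at most $4\dim W$. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hom}]
Let $e$ be an edge with ends $\alpha,\beta$, and let $K$ be as in Lemma \ref{key}. By Lemmas \ref{bounded} and \ref{weight} we have $w(G_e)=O(\log m)$. So $K$, $K_\alpha$ and $K_\beta$ have index at most $m^{O(1)}$ in $G$, and by Lemma \ref{weight} again each has weight $O(\log m)$.

Orient the edges from $\Delta_1$ to $\Delta_2$. Let $\mathcal E$ and $\mathcal V$ be the permutation modules over $\F_p$ on edges and on vertices, and let $I$ be the image of the boundary map. As $\Gamma$ is connected, we have exact sequences of $K$-modules
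\[
0\to H_1(\Gamma,\F_p)\to\mathcal E\to I\to0,\qquad 0\to I\to\mathcal V\to\F_p\to0.
\]
Their long exact sequences give
\begin{align*}
\dim\Hom_K(H_1(\Gamma,\F_p),U)&\leq\dim\Hom_K(\mathcal E,U)+\dim\Ext^1_{\F_pK}(I,U),\\
\dim\Ext^1_{\F_pK}(I,U)&\leq\dim\Ext^1_{\F_pK}(\mathcal V,U)+\dim H^2(K,U).
\end{align*}
Since $K$ is edge-transitive, $\dim\Hom_K(\mathcal E,U)\leq\dim U$. By Shapiro's lemma,
\[
\Ext^1_{\F_pK}(\mathcal V,U)\cong H^1(K_\alpha,U)\oplus H^1(K_\beta,U),
\]
and by \eqref{gens} this has dimension at most $2(w(K_\alpha)+w(K_\beta))\dim U$. Lemma \ref{second} with $h=6$ gives $\dim H^2(K,U)\leq34\,w(K)\dim U$. Every $G$-homomorphism is a $K$-homomorphism, so the result follows.
\end{proof}

\section{The Semiprimitive Case}\label{sec:semi}

We prove the two bounds in Theorem \ref{semi} separately.

\subsection{The Upper Bound}
Let $\Gamma$ be a $G$-locally semiprimitive graph with at most $n$ vertices, where $G$ is arc-transitive, and put $m=n^2$. Choose a system of at least two blocks of edges on which $G$ acts primitively, with kernel $N$. If $N_\alpha$ were transitive on the neighbours of $\alpha$ for some vertex $\alpha$, this would hold at every vertex and $N$ would be edge-transitive, which it is not. So each $N_\alpha$ induces a semiregular group on the neighbours of $\alpha$. By connectivity an element of $N$ fixing an arc is trivial, and hence $|N|\leq m$. It follows that $G$ and all its quotients are $m$-bounded.

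By Theorem \ref{quoted}(ii) there are at most $m^{O(\log m)}$ possibilities for $G/N$. We rebuild $G$ along a chief series through $N$. Suppose that a quotient $\overline G$ has been chosen, and that the next chief factor $Y$ has order $x$.

If $Y$ is abelian, there are at most $x^{O(\log m)}$ choices for the module $Y$, by Lemma \ref{subgroups}. Lemma \ref{second} applies with $h=d(\overline G)=O(\log m)$, and shows that each module has at most $|H^2(\overline G,Y)|\leq x^{O(\log^2m)}$ extensions. If $Y\cong S^j$ is nonabelian, there are at most $2\log x$ choices for $Y$, and the extension is determined by a homomorphism $\overline G\to\Out Y$. Since $|\Out Y|\leq x^2j!\leq x^{O(\log m)}$, there are at most $x^{O(\log^2m)}$ of these.

By \eqref{chains} there are at most $m^{O(\log^2m)}$ possibilities for $G$. The graph is determined by $G$, a vertex stabiliser, and one neighbour of that vertex. By Lemma \ref{subgroups} the last two can be chosen in at most $m^{O(\log m)}$ ways. This proves the upper bound.

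\subsection{The Lower Bound}
We use Construction \ref{bilinear}. Let $r\geq5$, let $A=A_1\oplus A_2$ with $A_1=A_2=\F_2^r$, and let $Z=\F_2^{r-2}$. Consider the symmetric bilinear maps $\varphi=(\varphi_1,\dots,\varphi_{r-2})$ in which, for $i=1,2$, the form $\varphi_i$ is the standard dot product of the $A_i$-components. There are $2^{(r-4)r(2r+1)}$ such maps. Put
\[
B(\varphi)=\{a\in A\mid\varphi(a,A)\neq Z\}.
\]
This is the union of the radicals of the forms $\lambda\circ\varphi$, for nonzero linear functionals $\lambda$ on $Z$. It contains $A_1\cup A_2$. Call $\varphi$ \emph{good} if $|B(\varphi)\setminus(A_1\cup A_2)|<2^{r-1}$. In that case $B(\varphi)\neq A$, so the values of $\varphi$ span $Z$ and $\Gamma(\varphi)$ is defined.

\begin{lemma}\label{good}
At least half of these maps are good. For each good $\varphi$, there are at most $2^{9r^2}$ good maps $\varphi'$ with $\Gamma(\varphi')\cong\Gamma(\varphi)$.
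\end{lemma}
\begin{proof}
Choose $\varphi$ uniformly at random. The forms $\varphi_1$, $\varphi_2$ and $\varphi_1+\varphi_2$ have radicals $A_2$, $A_1$ and $0$. For every other nonzero $\lambda$, the form $\lambda\circ\varphi$ is a uniformly random symmetric form, and a given nonzero vector lies in its radical with probability $1/|A|$. So the expected size of $B(\varphi)\setminus(A_1\cup A_2)$ is less than $2^{r-2}$, and the first assertion follows from Markov's inequality.

Let $\varphi$ be good and write $B=B(\varphi)$. Suppose that $B+u=B$. If $u\notin A_i$ for some $i$, then $A_i+u$ is a subset of $B$ with $2^r-1$ elements outside $A_1\cup A_2$, which is impossible. Hence $u\in A_1\cap A_2=0$.

The common neighbours of $(a,s,i)$ and $(a',s',i)$ correspond to the solutions $b$ of $\varphi(a+a',b)=s+s'$. There are exactly $|A|/|Z|$ solutions if and only if $a+a'\notin B$. So the vertices having exactly $|A|/|Z|$ common neighbours with $(a,s,i)$ form the nonempty set $(A\setminus(B+a))\times Z\times\{i\}$. By the previous paragraph this set determines $a$ and $i$. Thus the partition into \emph{fibres} $\{a\}\times Z\times\{i\}$ is determined by the graph.

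Now let $\theta:\Gamma(\varphi)\to\Gamma(\varphi')$ be an isomorphism, with $\varphi'$ good. By Lemma \ref{arcregular} we may assume that $\theta$ fixes $(0,0,0)$ and $(0,0,1)$. It preserves the two parts and maps fibres to fibres, so
\[
\theta(a,s,i)=(f_i(a),\sigma_{a,i}(s),i)
\]
for permutations $f_0,f_1$ of $A$ fixing $0$ and permutations $\sigma_{a,i}$ of $Z$. The edges joining $(a,s,i)$ to $(0,s,1-i)$ show that all the $\sigma_{a,i}$ are equal, say to $\sigma$, and $\sigma(0)=0$. Preservation of adjacency now gives
\[
\sigma(s)+\sigma(s+\varphi(a,b))=\varphi'(f_0(a),f_1(b))=\sigma(\varphi(a,b))
\]
for all $a,b,s$, the second equality being the case $s=0$ of the first. As the values of $\varphi$ span $Z$, it follows that $\sigma$ is linear. So $\varphi'(f_0(a),f_1(b))$ is bilinear in $a$ and $b$. Since $\varphi'_1+\varphi'_2$ is nondegenerate and $f_0,f_1$ are bijections, both $f_0$ and $f_1$ are linear. Finally $\varphi'$ is determined by $\varphi$ and the linear maps $f_0,f_1,\sigma$, for which there are at most $2^{9r^2}$ choices.
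\end{proof}

By Lemmas \ref{arcregular} and \ref{good}, there are at least $2^{2r^3-O(r^2)}$ pairwise nonisomorphic graphs with $2^{3r-1}$ vertices which are locally semiprimitive for an arc-transitive group. Taking $r=\lfloor(\log n)/3\rfloor$ gives at least $n^{(2/27-o(1))\log^2n}$ such graphs with at most $n$ vertices. This completes the proof of Theorem \ref{semi}.

\end{document}
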